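# Mass divergence and pairing of mobile impurities in two-dimensional vortex lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity coupled to the Tkachenko modes of a vortex lattice has been predicted to acquire a divergent mass and a power-law spectral edge. We show that the same infrared fluctuations bind any two such impurities. For all masses, all nonzero couplings of either sign and every short-range repulsion, hard cores included, we prove that the two-impurity threshold lies strictly below the sum of the one-impurity thresholds. For a repulsion of large range $R$, the binding energy is at least $R^{-2}\exp(-C\sqrt{\ln R\,\ln\ln R})$. A separate expansion in the inverse running mass gives the universal attraction $-1/(4Mr^2\ln^2r)$, where $M$ is the mass of the Tkachenko mode. For identical impurities it predicts a tower of pair levels with $\ln|\epsilon_n|\simeq-\pi^2n^2/2\eta$, where $\eta$ is the exponent of the orthogonality catastrophe.

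## I. Introduction

Cold atom mixtures allow one to choose the excitations that dress an impurity. They also determine the force between two impurities, and hence whether a dilute gas of polarons is stable against pairing.

A vortex lattice is an unusual host because its Tkachenko modes disperse quadratically. The resulting polaron was introduced in Ref. [1]. Using a one-loop renormalization group at weak coupling, Caracanhas and Pereira [2] found that its mass diverges logarithmically and that an orthogonality catastrophe (OC) turns the quasiparticle peak into a power-law edge. Their analysis concerns one impurity. Later work treated impurities trapped in the vortex cores [3].

In conventional hosts, enough repulsion prevents pairing. For Fröhlich polarons this is a theorem [4]. Quantum fluctuations do generate power-law forces between impurities in superfluids, falling as $r^{-3}$ in one dimension [5] and $r^{-7}$ in three [6]. Such potentials decay too fast to bind outside a large hard core.

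In this work we prove that in the model of Refs. [1,2] **no short-range repulsion prevents binding, at any coupling**. The mass divergence is the cause. At separation $r$, the correlated zero-point motion of two impurities produces an attraction of order $1/(r^2\ln^2r)$. This would only be marginal for particles of fixed mass, but it overcomes the kinetic energy when the mass grows as $\ln r$. The edge found in Ref. [2] is therefore not the lowest threshold per particle once a second bosonic impurity is present.

The proof includes the logarithmic growth of the mass at arbitrary coupling. Existing subdiffusion bounds for polaron path measures [7] assume a pair interaction that is unimodal in space, which ours is not. We use instead the duplication method of Ginibre [8] in the form due to Fröhlich and Park [9], a Schwarz inequality modeled on Ref. [10], and reflection positivity [11].

Section II defines the model. Section III establishes the infrared properties of independent polarons. Section IV contains our main result and its proof. In Section V we obtain the force and the pair spectrum from an asymptotic expansion, which is not a mathematical proof and is not used in the theorem. Section VI concludes.

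## II. Two Tkachenko polarons

### A. Continuum model

We consider two impurities, distinguishable or identical bosons, at zero temperature in the infinite plane:

$$H_2=\sum_{j=1,2}\frac{p_j^2}{2m_j}+U(x_1-x_2)+\sum_q\omega_qa_q^\dagger a_q+\sum_{j,q}\frac{\lambda_j|q|}{\sqrt{\mathcal S}}e^{-\omega_qt_0/2}e^{iq\cdot x_j}(a_q+a_{-q}^\dagger).\tag{1}$$

Here $\omega_q=q^2/2M$, $\mathcal S\to\infty$ is the area, and $t_0$ provides a smooth ultraviolet cutoff. The potential $U$ is bounded below and may be infinite on a disc. Its positive part is $U_+$.

Let $E_2$ be the bottom of the spectrum of $H_2$, and $E^{(j)}$ that of impurity $j$ alone. The binding energy is $E_b=E^{(1)}+E^{(2)}-E_2$. We write $y=x_1-x_2$ and $\gamma=\lambda_1\lambda_2\ne0$. Until Section V we set $\hbar=M=t_0=1$. The positive constants $c,C$ depend only on $m_j,\lambda_j$ and may change from line to line.

For impurities held at rest, the induced potential is $-4\gamma p_1(y)$, where $p_s(x)=e^{-x^2/2s}/2\pi s$. It has short range and can be canceled by $U$. Binding at strong repulsion must therefore come from the motion of the impurities.

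### B. Path integral for the Green's function

Integrating out the bosons [12] produces the kernel

$$w(x,s)=\int\frac{d^2q}{(2\pi)^2}\,q^2e^{iq\cdot x-\omega_qs}=\frac1{\pi s^2}\Big(1-\frac{x^2}{2s}\Big)e^{-x^2/2s}.\tag{2}$$

It solves the heat equation, and its derivatives of order $k$ obey

$$|\nabla^kw(x,s)|\le C_ks^{-2-k/2}e^{-x^2/4s}\le C_k'(s+x^2)^{-2-k/2}.\tag{3}$$

On a given interval of imaginary time, define

$$\mathcal V_j=\lambda_j^2\iint_{s<t}w\big(x_j(t)-x_j(s),1+t-s\big),\qquad \mathcal W=\gamma\iint w\big(x_1(t)-x_2(s),1+|t-s|\big).$$

Let $\mathbb E_0$ denote the average over free Brownian increments. The Green's function for inserting a pair with zero total momentum and radial wave function $\psi\ge0$ is

$$G_2(\tau)=\int d^2y(0)\,\mathbb E_0\Big[\psi(y(0))\psi(y(\tau))\,e^{\mathcal V_1+\mathcal V_2+\mathcal W-\int U\,dt}\Big]\le\|\psi\|^2e^{-E_2\tau}.\tag{4}$$

For one impurity it is $Z_j(\tau)=\mathbb E_0e^{\mathcal V_j}$, and $\tau^{-1}\ln Z_j(\tau)\to-E^{(j)}$. Indeed, coherent states with bounded amplitudes, compactly supported away from $q=0$, span a dense subspace, and they change the path weight by only a bounded factor.

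Throughout, $T$ is a large time and $L=\ln T$.

## III. Infrared properties of independent polarons

### A. Stationary path measure

Consider one impurity on a finite time interval $I$. Let $\langle\cdot\rangle$ be the normalized average with weight $e^{\mathcal V}$, and write $x(f)=\int f\cdot dx$. By Eq. (2), $\mathcal V$ is a positive superposition of terms $\cos x(g)$ with $g=q\mathbf 1_{[s,t]}$. The following inequalities hold for any such superposition.

Take two independent copies $x=\xi+\zeta$ and $x'=\xi-\zeta$, with joint average $\langle\!\langle\cdot\rangle\!\rangle$. Under the free measure, $\xi$ and $\zeta$ are independent and identically distributed. Since $\cos x(g)+\cos x'(g)=2\cos\xi(g)\cos\zeta(g)$, expanding the weight shows that $\langle\!\langle F(\xi)F(\zeta)\rangle\!\rangle\ge0$ for every real $F$. With a semicolon denoting a covariance, this gives [8,9]

$$\langle\cos x(f);\cos x(g)\rangle\ge0,\qquad\langle\cosh x(f);\cos x(g)\rangle\le0.\tag{5}$$

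It also shows that the bilinear form $N_g(f,f')=-\langle x(f)x(f');\cos x(g)\rangle$ is positive, because

$$N_g(f,f)=4\langle\!\langle\xi(f)\sin\xi(g)\;\zeta(f)\sin\zeta(g)\rangle\!\rangle .$$

Moreover, $\langle\!\langle\xi(f)\sin\xi(g)\cos\zeta(g)\rangle\!\rangle=\frac12\langle x(f)\sin x(g)\rangle$. The Schwarz inequality for the pair $\xi(f)\sin\xi(g)$ and $\cos\xi(g)$ therefore yields

$$\langle x(f)\sin x(g)\rangle^2\le N_g(f,f).\tag{6}$$

By Eq. (5), $\langle\cos x(f)\rangle$ increases with $I$ and is at least $e^{-\|f\|^2/2m}$, while $\langle e^{x(f)}\rangle\le e^{\|f\|^2/2m}$. Kolmogorov's criterion gives

$$\Big\langle\sup_{0\le s\le t}|x(s)-x(0)|^4\Big\rangle\le Ct^2.\tag{7}$$

The law of the increments thus converges, as $I\uparrow\mathbb R$, to a measure $P_j$. This measure is invariant under time translations, time reversal, rotations and spatial reflections. It is also reflection positive, since for $s<0<t$ each term $e^{-\omega_q(t-s)}e^{iq\cdot[x(t)-x(s)]}$ is a function of the future times the conjugate of a reflected function of the past.

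We need two further facts.

*Comparison with a finite interval.* Let $d=x(\tau)-x(0)$. By Eq. (3), the terms of $\mathcal V$ linking $[0,\tau]$ to its exterior are bounded by $C\ln(2+\tau)$. Those linking the two exterior pieces differ from their value at $d=0$ by at most

$$C\int_0^\infty u\min\{(1+u)^{-2},\,|d|(1+u)^{-5/2}\}\,du\le C\ln(2+|d|).$$

Bounding the normalization by Jensen's inequality, we obtain on $[0,\tau]$

$$dP_j\le[(2+\tau)(2+|d|)]^C\,e^{\mathcal V_j}\,dP_0/Z_j(\tau),\tag{8}$$

where $P_0$ is the free measure. This bound is uniform in $I\supset[0,\tau]$, so the limit $I\uparrow\mathbb R$ may be taken in all bounded measurable local observables.

*Shifts of the path.* Let $\mathcal A$ be the kinetic action minus $\mathcal V$. Its variation under $x\to x+h$ is defined by the Cameron–Martin formula. If $\dot h$ is supported in $[0,T]$, then $\int dt\,|h(t+\tau)-h(t)|^2\le2\tau\min(\tau,T)\|\dot h\|^2$. Hence, for all paths and all $I$,

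$$|\partial_h^2\mathcal A|\le m\|\dot h\|^2+C\iint\frac{|h(t)-h(s)|^2}{(1+|t-s|)^3}\le CL\|\dot h\|^2.\tag{9}$$

A probability density $e^{-V}$ on $\mathbb R^n$ whose Hessian obeys $V''\le\beta$ is bounded by $(\beta/2\pi)^{n/2}$, as one sees by expanding about its maximum. Conditioning on the directions complementary to the shift gives two bounds.

- **(D1)** A linear functional that changes by one under the shift $h$ has density at most $C\sqrt L\,\|\dot h\|$. This also applies to a common shift of two independent paths.
- **(D2)** For $0\le s<t\le T$, the increment $x(t)-x(s)$ has density at most $CL/(t-s)$.

### B. Growth of the effective mass

**Lemma 1.** Under $P_j$, $\ \langle|x(t)-x(0)|^2\rangle\le Ct/\ln(2+t)$ for all $t\ge0$.

*Proof.* Work on finite $I$ with weight $e^{z\mathcal V}$, $0\le z\le1$. Define an operator on $L^2(I;\mathbb R^2)$ by $(f,\mathsf C_zf')=\langle x(f)x(f')\rangle$. It is invertible by (D1), and $\mathsf C_0=1/m$.

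Fix $g$ with $\|g\|\le1$ and let $\sigma(r)=\langle x(f)\sin rx(g)\rangle$. Then

$$\sigma'(r)=\langle\cos rx(g)\rangle\,(f,\mathsf C_zg)-N_{rg}(f,g).$$

For $1\le r\le2$ we have $\langle\cos rx(g)\rangle\ge c$. Equation (6) gives $\sigma(r)^2\le N_{rg}(f,f)$. Also $N_{rg}(f,g)^2\le(2/m)N_{rg}(f,f)$, since $N_{rg}(g,g)\le2/m$. Multiplying the identity by $(r-1)(2-r)$ and integrating by parts, we find

$$(f,\mathsf C_zg)^2\le C\int_1^2N_{rg}(f,f)\,dr.$$

Now choose $g=\hat n\mathbf 1_{[s,t]}/\sqrt{1+t-s}$ and substitute $q=r\hat n/\sqrt{1+t-s}$ in $\mathcal V$. Keeping only $1\le r\le2$ and integrating over the unit vector $\hat n$ gives

$$-\partial_z\mathsf C_z\ge c\,\mathsf C_z\mathsf A\mathsf C_z,\qquad(f,\mathsf Af)=\iint_{s<t}\frac{|\int_s^tf|^2}{(1+t-s)^3}.$$

Thus $\partial_z\mathsf C_z^{-1}\ge c\mathsf A$, and so $\mathsf C_1\le(m+c\mathsf A)^{-1}$. As $I\uparrow\mathbb R$, the form $\mathsf A$ increases to the Fourier multiplier

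$$\hat{\mathsf A}(\nu)=\int_0^\infty\frac{2(1-\cos\nu\tau)}{\nu^2(1+\tau)^3}\,d\tau,$$

and $m+c\hat{\mathsf A}(\nu)\ge c\ln(2+1/|\nu|)$. The mean square displacement is therefore at most $C\int d\nu\,\sin^2(\nu t/2)/[\nu^2\ln(2+1/|\nu|)]$. Splitting the integral at $|\nu|=t^{-1/2}$ gives the claim. ∎

Let $S_q(\nu)$ be the Fourier transform of $\varphi_q(t)=\langle e^{iq\cdot[x(t)-x(0)]}\rangle$. By reflection positivity, $\varphi_q(t)=\int e^{-\varepsilon|t|}d\rho(\varepsilon)$ for a probability measure $\rho$ on $[0,\infty)$. Lemma 1 then implies

$$\nu^2S_q(\nu)=\int\frac{2\varepsilon\nu^2}{\varepsilon^2+\nu^2}\,d\rho\le4|\nu|\,[1-\varphi_q(1/|\nu|)]\le\frac{Cq^2}{\ln(2+1/|\nu|)}.\tag{10}$$

### C. Close encounters

Two independent polarons are described by the infinite measure $d\mu=d^2y(0)\,dP_1\,dP_2$. It is stationary and reflection positive. At any fixed time, $y(t)$ is uniformly distributed and independent of the increments.

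Let $F\ge0$ be a bounded functional of the paths on $[0,\tau]$, invariant under $t\to\tau-t$. Denote its translate by $k\tau$ by $F_k$, and put

$$b_n=\int\psi(y(0))\,F_0\cdots F_{n-1}\,\psi(y(n\tau))\,d\mu,\qquad b_0=\|\psi\|^2.$$

The Schwarz inequality for the reflection gives $b_n^2\le b_0b_{2n}$. Consequently

$$b_n\ge b_0(b_1/b_0)^n\qquad(n=1,2,4,\dots).\tag{11}$$

**Lemma 2.** For $2\ln L\le d\le L/4$,

$$\mu\Big(\min_{[0,T]}|y|\le\sqrt T\,e^{-d}\Big)\le\frac{CT}{Ld}.$$

*Proof.* Put $\rho=\sqrt Te^{-d}\ge T^{1/4}$. Divide $[0,T]$ into $n=2^k$ steps of length $\tau\in[T^{1/4}/2,T^{1/4}]$. Let $f=1$ for $|y|\le2\rho$ and $f=0$ for $|y|\ge\sqrt T/L$, with linear interpolation in $\ln|y|$. Then $\int f\le\pi T/L^2$ and $\|\nabla f\|^2\le C/d$.

Take a compactly supported cutoff $0\le\chi\le1$, equal to one on the support of $f$. Set $\psi=\chi-f$, and let $F$ require $|y|>2\rho$ at both ends of a step. By Eq. (11), $b_n\ge b_0-n(b_0-b_1)$. By Lemma 1,

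$$b_0-b_1=\frac12\int[\psi(y(\tau))-\psi(y(0))]^2d\mu\le\frac{C\tau}{L}\|\nabla\psi\|^2.$$

Let $H$ be the event that $|y|\le2\rho$ at some grid time. Since $\psi\le\chi$, we have $b_n\le\|\chi\|^2-\int_H\chi(y(0))\chi(y(T))\,d\mu$. In two dimensions we can let $\chi\to1$ with $\|\nabla\chi\|\to0$. This gives

$$\mu(H)\le2\int f+\frac{CT}{L}\|\nabla f\|^2\le\frac{CT}{Ld}.$$

A path outside $H$ can reach the disc of radius $\rho$ only by moving a distance $o\ge\rho$ within one step, starting within $2o$ of the origin. By Eq. (7), these paths have measure at most $Cn\langle o^4\rangle/\rho^2\le CT^{3/4}$. ∎

## IV. Binding in the low energy limit

**Theorem.** Let $m_1,m_2>0$ and $\lambda_1\lambda_2\ne0$ be arbitrary.

(a) If $\ln R\int_{|y|>R}U_+\,d^2y\to0$ as $R\to\infty$, then $E_b>0$.

(b) There are constants $C$ and $R_0$, independent of $U$, such that if $U\le0$ for $|y|>R$ and $R\ge R_0$, then

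$$E_b\ge R^{-2}\exp\big(-C\sqrt{\ln R\,\ln\ln R}\big).\tag{12}$$

Part (a) covers hard cores with van der Waals or dipolar tails. Both parts include couplings of opposite sign, for which even the static induced potential is repulsive.

We shall find constants $c_0$ and $K$ such that, for all sufficiently large $T$,

$$R=\sqrt Te^{-D},\quad K\sqrt{L\ln L}\le D\le\frac L4,\quad\int_{|y|>R}U_+\le\frac{c_0D}{L^2}\quad\Longrightarrow\quad E_b\ge\frac1T.\tag{13}$$

Part (a) follows by taking $D=L/4$. Part (b) follows by taking $D=2K\sqrt{\ln R\ln\ln R}$ and $T=R^2e^{2D}$.

The idea is to select paths that approach each other closely but avoid the core. We then move both impurities together, which leaves their separation, and hence the repulsion, unchanged.

### A. Reduction to one time block

Let $\mathcal G$ be the set of paths on $[0,T]$ such that:

1. $|y(t)|>R$ at all times;
2. $\sqrt T/L\le|y|\le L\sqrt T$ at $t=0$ and $t=T$;
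3. $|x_j(T)-x_j(0)|\le L\sqrt T$ for both impurities;
4. within a time $T/L^4$ of either end, each impurity stays within $\sqrt T/4L$ of its position at that end.

In Eq. (4), take $\tau=nT$ and let $\psi$ be the indicator of $|y|\le L\sqrt T$. Keep only the paths for which every block of length $T$ lies in $\mathcal G$.

Consider the terms of $\mathcal W$ with $t$ and $s$ in different blocks. If $|t-s|\le T/L^4$, conditions 2 and 4 give $|x_1(t)-x_2(s)|\ge\sqrt T/2L$, so by Eq. (3) these terms contribute at most $C$ per block. The others contribute at most

$$C\int_{T/L^4}^\infty\min(u,T)\,u^{-2}du\le C\ln L$$

per block. Using Eq. (8) and condition 3, we obtain

$$G_2(nT)\ge Z_1(nT)Z_2(nT)\,(nT)^{-C}e^{-Cn\ln L}\,b_n,$$

where $b_n$ is built from $F=\mathbf 1_{\mathcal G}\,e^{\mathcal W-\int U_+dt}$. From now on $\mathcal W$ refers to $[0,T]$. Applying Eq. (11) and letting $n\to\infty$ gives

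$$TE_b\ge\ln\frac{b_1}{\pi L^2T}-C\ln L.\tag{14}$$

Let $\Delta=\kappa D$, with $\kappa<1/2$ to be fixed below. Define

$$B=\Big\{\min_{[0,T]}|y|\le\sqrt Te^{-\Delta}\Big\},\qquad\mathcal E=B\cap\mathcal G,\qquad A=B\setminus\mathcal G.$$

We claim that

$$\mu(B)\le\bar\mu:=\frac{CT}{L\Delta},\qquad\mu(A)\le\frac{CT}{LD}.\tag{15}$$

Lemma 2 gives the first bound and controls violations of condition 1. The remaining violations have measure at most $CT/L^2$, for the following reasons.

- The lower bound in condition 2 excludes measure at most $2\pi T/L^2$.
- A path in $B$ that violates the upper bound moves a distance $o\ge L\sqrt T/2$, from an endpoint within $2o$ of the origin. By Eq. (7), these paths have measure at most $C\langle o^4\rangle/(L^2T)\le CT/L^2$.
- Conditions 3 and 4 fail with probability at most $CL^{-4}$, again by Eq. (7), and the allowed initial points cover an area $\pi L^2T$.

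Now shift both paths by the same function $h(t)$ along the first coordinate axis. We allow $h$ to take finitely many values, each supported in $[T/4,3T/4]$. We let it depend only on $y$ and on the second components of the paths. Then $y$, the set $\mathcal E$ and each set $\{h=h_0\}$ are invariant under all these shifts.

On a finite interval $I$, invariance implies $\int_{\mathcal E}\partial_h(\mathcal A_1+\mathcal A_2)\,d\mu=0$, where $h$ is held fixed in the derivative. Under a common shift, $\partial_h^2\mathcal W$ also obeys the bound (9). We change variables, expand to second order, apply Jensen's inequality and let $I\uparrow\mathbb R$. The result is

$$b_1\ge\mu(\mathcal E)\,e^{\Gamma/\mu(\mathcal E)},\qquad\Gamma=\int_{\mathcal E}\Big[\partial_h\mathcal W-CL\|\dot h\|^2+\mathcal W-\int_0^TU_+\,dt\Big]d\mu.\tag{16}$$

### B. Energy gained from correlated motion

Let $J$ run over the dyadic subintervals of $[0,T]$ that lie in $[T/4,3T/4]$ and have length between $Te^{-4\Delta}$ and $Te^{-2\Delta}$. Then $|J|\ge\sqrt T$, and $\sum_J|J|$ lies between $cT\Delta$ and $CT\Delta$.

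Let $e_J$ be the tent function on $J$ with $\|\dot e_J\|=1$. The derivatives $\dot e_J$ are Haar functions and hence orthonormal. Write $r=\sqrt{|J|}$, let $t_J$ be the left endpoint of $J$, and set $y_J=y(t_J)$. Define the event $B_J=\{y_J\in r\mathcal D\}\subset B$, where $\mathcal D$ is a fixed closed disc inside the unit disc, not containing the origin.

The derivative of $\mathcal W$ under the common shift $e_J$ along the first axis is

$$Y_J=\gamma\iint[e_J(t)-e_J(s)]\,\partial_1w(y_J+\delta,\,1+|t-s|),$$

with $\delta=x_1(t)-x_1(t_J)-x_2(s)+x_2(t_J)$. We expand in $\delta$. The zeroth order vanishes by antisymmetry in $t$ and $s$. With $X=(x_1+x_2)/2$, the first order is $\Lambda_J^1+\Lambda_J^2$, where

$$\Lambda_J^\alpha=\gamma\iint[e_J(t)-e_J(s)]\,[X^\alpha(t)-X^\alpha(s)]\,\partial_1\partial_\alpha w(y_J,1+|t-s|).\tag{17}$$

*The remainder.* The Taylor remainder of $\partial_1w(y+\delta,u)$, integrated in absolute value over $y\in r\mathcal D$, is at most

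$$C\delta^2\min(r^{-2}u^{-3/2},\,r^2u^{-7/2}).$$

If $u\ge r^2$, or if $|\delta|$ is less than half the distance from $r\mathcal D$ to the origin, this follows from Eq. (3) with $k=3$. Otherwise $|\delta|\ge cr$, and we bound the three terms of the remainder separately by $Cu^{-3/2}$, $Cr^{-3}$ and $C|\delta|r^{-4}$.

When $t$ or $s$ belongs to $J$ and $|t-s|=u$, Lemma 1 gives $\langle\delta^2\rangle\le C(r^2+u)/L$. The same bound holds for the mean square increment of $X$. Also $\int dt\,|e_J(t+u)-e_J(t)|\le C\min(ur,r^3)$. Integrating over $u$, and using Minkowski's inequality for the second estimate, we find

$$\int_{B_J}|Y_J-\Lambda_J^1-\Lambda_J^2|\,d\mu\le\frac{C|J|}{L},\qquad\int_{B_J}|\Lambda_J^\alpha|^2d\mu\le\frac{C|J|}{L}.\tag{18}$$

*A lower bound on the fluctuations.* Shift both paths by $e_J$ along the second axis. As $T\to\infty$, the change in $\Lambda_J^2$ approaches $\gamma\Phi(y_J/r)$, uniformly in $J$ and on $B_J$, where

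$$\Phi(z)=\frac{4z_1z_2}{\pi z^2}\int_0^\infty\frac{\varrho(z^2/2v)}{(z^2/2v)^2}\,(3-v)e^{-v}\,dv.$$

Here $\varrho(u)=\int[e(t+u)-e(t)]^2dt$ for the tent function $e$ on the unit interval. The ratio $\varrho(u)/u^2$ is at most one and tends to one as $u\to0$. Thus $\Phi\to4/\pi$ as $z\to0$ along the diagonal, and we can choose $\mathcal D$ so that $\Phi\ge1$ on it. At fixed $y_J\in r\mathcal D$, (D1) bounds the density of $\Lambda_J^2$ by $C\sqrt L$. Hence $\langle|\Lambda_J^2|\rangle\ge c/\sqrt L$.

*The shift.* With $\sigma_J=\operatorname{sgn}\Lambda_J^2$ and a small constant $\varepsilon$, we choose

$$h=\varepsilon L^{-3/2}\sum_J\sigma_J\mathbf 1_{B_J}\,e_J.\tag{19}$$

This has the dependence required in Section IV A. Reflecting the first components of all increments at fixed $y_J$ shows that $\langle\sigma_J\Lambda_J^1\rangle=0$. Equation (18) and the Schwarz inequality now give

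$$\sum_J\int_{B_J\setminus A}\sigma_JY_J\,d\mu\ge\frac{cT\Delta}{\sqrt L}-\frac{CT\Delta}{L}-C\Big(\frac{T\Delta}{L}\int_A\mathcal N\,d\mu\Big)^{1/2},\tag{20}$$

where $\mathcal N=\sum_J\mathbf 1_{B_J}$.

To estimate the last term, take $|J|\le|J'|$. By (D2),

$$\mu(B_J\cap B_{J'})\le C|J|\min\Big(1,\frac{L|J'|}{|t_J-t_{J'}|}\Big).$$

Summing over the positions of $J'$ at one scale gives at most $C|J|L\Delta$, and there are at most $C\Delta$ scales. Therefore $\int\mathcal N^2d\mu\le CTL\Delta^3$. With Eq. (15), this implies $\int_A\mathcal N\,d\mu\le C\sqrt\kappa\,T\Delta$, where $C$ does not depend on $\kappa$.

We fix $\kappa$ so small that the right side of Eq. (20) is at least $cT\Delta/\sqrt L$ for large $T$. Orthonormality gives $L\int\|\dot h\|^2d\mu\le C\varepsilon^2T\Delta/L^2$. The gain is linear in $\varepsilon$ and the cost is quadratic, so a small fixed $\varepsilon$ yields

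$$\int_{\mathcal E}\big[\partial_h\mathcal W-CL\|\dot h\|^2\big]d\mu\ge\frac{cT\Delta}{L^2}\ge c\,\bar\mu\,\frac{D^2}{L}.\tag{21}$$

### C. Bound on the remaining interaction

We next show that the unshifted interaction cannot cancel this gain:

$$\int_{\mathcal E}|\mathcal W|\,d\mu\le C\bar\mu\Big(\ln L+\frac{D}{\sqrt L}\Big).\tag{22}$$

Put $t_1=R^2/L^4$ and $u=|t-s|$, and split the kernel as

$$w(x,1+u)=[w(x,1+u)-w(x,t_1+u)]+[w(x,t_1+u)-w(x,T+u)]+w(x,T+u).$$

The last term contributes at most $C$ to $|\mathcal W|$.

The first term is $-\int_1^{t_1}\partial_sw(x,s'+u)\,ds'$, evaluated at $x=y(t)+x_2(t)-x_2(s)$. On $\mathcal E$ we have $|y(t)|>R$. Writing $v=s'+u$, Eq. (3) and Chebyshev's inequality give

$$\int_{|y|>R}d^2y\,\big\langle|\partial_sw(x,v)|\big\rangle\le Cv^{-2}\min(1,v/R^2).$$

Its contribution to Eq. (22) is thus at most $CTt_1L/R^2=CT/L^3\le C\bar\mu$.

For the middle term, write $\omega=\omega_q$, $\beta=e^{-\omega t_1}-e^{-\omega T}$ and $u_j(t)=e^{iq\cdot[x_j(t)-x_j(0)]}$. Let $k(t,s)=e^{-\omega|t-s|}\mathbf 1_{[0,T]^2}$. This part of $\mathcal W$ equals

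$$\gamma\int\frac{d^2q}{(2\pi)^2}\,e^{iq\cdot y(0)}\,\frac{2\beta}{\omega}\iint\omega^2k(t,s)\,u_1(t)\overline{u_2(s)}.$$

In the sense of distributions,

$$\omega^2k=2\omega\,\delta(t-s)\mathbf 1_{[0,T]}+\mathsf b-\partial_t\partial_sk.\tag{23}$$

The measure $\mathsf b$ lives on the four edges and four corners of the square, each of which carries total variation at most one. We treat the three terms in turn.

*Instantaneous term.* It equals $4\gamma\int_0^T[p_{t_1}(y)-p_T(y)]\,dt$. Its absolute integral over $\mathcal E$ is at most $C\bar\mu+CTe^{-L^4/2}$.

*Boundary term.* For every pair of paths, its Fourier transform in $y(0)$ is bounded by $C\min(T,1/\omega)$. By the Hausdorff–Young inequality, its $L^p(\mu)$ norm is at most $CpT^{1/p}$ for $p\ge2$. Hölder's inequality with $p=\ln L$ bounds its contribution by $Cp\,\bar\mu\,(T/\bar\mu)^{1/p}\le C\bar\mu\ln L$.

*Velocity term.* Let $Q_q=\iint u_1\bar u_2\,\partial_t\partial_sk$. The two paths are independent, so

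$$\langle|Q_q|^2\rangle=\iint\frac{d\nu\,d\nu'}{(2\pi)^2}\,|\hat k(\nu,\nu')|^2\;\nu^2S_q^{(1)}(\nu)\;\nu'^2S_q^{(2)}(\nu').$$

Where both frequencies are below $T^{-1/4}$, Eq. (10) bounds the last two factors by $Cq^4/L^2$, and $\|k\|_2^2\le T/\omega$. Elsewhere they are bounded by $Cq^4$. Since $k$ has total variation at most two in either variable, its transform in that variable is at most $2/|\nu|$. The high frequencies therefore carry at most $CT^{5/4}$ of $\int|\hat k|^2$.

By Plancherel's theorem, the squared $L^2(\mu)$ norm of the velocity term is at most

$$CT\int_0^\infty d\omega\,\beta^2\Big(\frac1{L^2\omega}+T^{1/4}\Big)\le CT\Big(\frac{1+\ln(T/t_1)}{L^2}+\frac{T^{1/4}}{t_1}\Big)\le\frac{CTD}{L^2}.$$

Its contribution is at most $C\sqrt{\bar\mu TD}/L\le C\bar\mu D/\sqrt L$. This proves Eq. (22).

### D. Completion of the proof

The hypothesis in Eq. (13) bounds the contribution of $U_+$ to $\Gamma$ by $c_0TD/L^2$. Choose $c_0$ so that this is at most half the gain (21). Together with Eq. (22),

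$$\Gamma\ge\bar\mu\Big(\frac{cD^2}{L}-\frac{CD}{\sqrt L}-C\ln L\Big)\ge c'\bar\mu\,\frac{D^2}{L},$$

provided $D\ge K\sqrt{L\ln L}$ with $K$ large.

The function $s\mapsto se^{\Gamma/s}$ decreases on $(0,\Gamma]$, and $0<\mu(\mathcal E)\le\bar\mu\le\Gamma$. Equation (16) therefore gives $b_1\ge\bar\mu\,e^{c'D^2/L}$. Since $\bar\mu\ge cT/L^2$, Eq. (14) becomes

$$TE_b\ge c'D^2/L-C\ln L\ge1,$$

after increasing $K$ if necessary. This establishes Eq. (13) and the theorem. ∎

The result extends to $N$ identical bosons with $U$ of finite range. Separating groups of impurities at fixed $\tau$ in the $N$-body version of Eq. (4), and then letting $\tau\to\infty$, shows that the threshold energies are subadditive. Hence

$$E_N\le NE^{(1)}-\lfloor N/2\rfloor E_b<NE^{(1)}\qquad(N\ge2).$$

## V. Long-distance force and pair spectrum

We now restore $M$ and $t_0$ and identify the force by an asymptotic expansion. Let $r=|y|$, $\ell=\ln(r\sqrt{M/t_0})$ and $\eta_j=\lambda_j^2M^2/\pi$. The expansion parameter is $1/\ell$, so the coupling need not be weak.

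During a time $Mr^2$, Lemma 1 limits the displacement of each impurity to order $r/\sqrt\ell$. We may therefore expand the action at these scales to second order in the displacements. The coupling enters through the fixed long-time tail of Eq. (2), so the bare $\lambda_j$ appears, rather than the renormalized $\lambda^*$ of Ref. [2].

The self-interaction gives the running mass

$$m_j(\nu)\simeq\int\frac{d^2q}{(2\pi)^2}\frac{2M\lambda_j^2q^2e^{-\omega_qt_0}}{\omega_q^2+\nu^2}\simeq2\eta_jM\ln\frac1{|\nu|t_0}.$$

At $|\nu|\sim1/Mr^2$ this equals $4\eta_jM\ell$. The mutual interaction couples the two velocities through the matrix

$$\mathcal K_{\alpha\beta}(y,\nu)=\int\frac{d^2q}{(2\pi)^2}\frac{4M\gamma\,q_\alpha q_\beta}{\omega_q^2+\nu^2}\,e^{iq\cdot y}.$$

At first order the velocity coupling averages to zero over $y$. It drops out at leading order for the wave functions found below, which vary slowly with $\ell$. The second order is the Casimir energy

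$$V(r)=-\frac1{2m_1m_2}\int\frac{d\nu}{2\pi}\operatorname{tr}\mathcal K^2,$$

with the running masses understood. By scaling, $\operatorname{tr}\mathcal K^2$ depends only on $|\nu|r^2$. Plancherel's theorem gives $\int d^2y\operatorname{tr}\mathcal K^2=8M^5\gamma^2/|\nu|$, and hence $\int(d\nu/2\pi)\operatorname{tr}\mathcal K^2=8M^5\gamma^2/\pi^2r^2$. We obtain

$$V(r)\simeq-\frac{4\eta_1\eta_2M}{m_1m_2r^2}=-\frac1{4Mr^2\ell^2}.\tag{24}$$

The couplings and bare masses have canceled. Integrating Eq. (24) over $\Delta$ logarithmic scales gives the order $\Delta/L^2$ found rigorously in Eq. (21).

The reduced mass is $2\bar\eta M\ell$, where $\bar\eta=2\eta_1\eta_2/(\eta_1+\eta_2)$. The zero-energy $s$-wave equation and its solutions are

$$\partial_\ell\Big(\frac1\ell\,\partial_\ell\psi\Big)+\frac{\bar\eta}{\ell^2}\,\psi=0,\qquad\psi=\ell\,\mathcal C_2\big(2\sqrt{\bar\eta\ell}\big)\sim\ell^{3/4}\cos\big(2\sqrt{\bar\eta\ell}-\theta\big),$$

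where $\mathcal C_2$ is any Bessel function of order two. Short-distance physics fixes only the phase $\theta$. Each node $\ell_n$ corresponds to a level of size $e^{\ell_n}$, whose energy relative to $E^{(1)}+E^{(2)}$ obeys

$$\ln|\epsilon_n|\simeq-2\ell_n\simeq-\frac{\pi^2n^2}{2\bar\eta}\qquad(n\to\infty).\tag{25}$$

Towers with this $n^2$ law are known for three and four resonant particles in two dimensions [13,14], and Ref. [14] calls it the semisuper Efimov effect. Here it arises for two impurities without any resonance. The excited levels can decay by emitting bosons, and we have not calculated their widths.

For a large hard core, the first node gives $\ln(R^2E_b)\simeq-2\pi\sqrt{\ln R/\bar\eta}$ in the units of Section IV. The rigorous bound (12) reproduces this exponent up to a factor of order $\sqrt{\ln\ln R}$.

Modes with wavelengths larger than the pair see a single impurity with coupling $\lambda_1+\lambda_2$. The argument of Ref. [2] then predicts, up to logarithms, the edge

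$$A_2(\omega)\sim(\omega-E_2)^{\eta_{12}-1},\qquad\eta_{12}=M^2(\lambda_1+\lambda_2)^2/\pi.\tag{26}$$

For identical impurities $\eta_{12}=4\eta$. For exactly opposite couplings the exponent vanishes, and binding should remove the OC altogether.

The spectroscopic signature is weight below the sum of the one-impurity thresholds when two impurities are transferred into the interacting state. At weak coupling and strong repulsion the pair is exponentially large, so an observation would require large $\eta$ and a large, cold lattice.

## VI. Conclusion

We have proved that two impurities coupled to the Tkachenko modes of a vortex lattice bind at every nonzero coupling, whatever their masses and short-range repulsion. The mass divergence predicted in Ref. [2] thus rules out a zero-temperature ground state of separated bosonic polarons in this model.

The theorem and the bound (12) are rigorous for the Hamiltonian (1). The coefficient in Eq. (24), the tower (25) and the edge (26) rest on the asymptotic arguments of Section V. Proving them, and finding an upper bound that matches Eq. (12), remain open.

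## References

[1] M. A. Caracanhas, V. S. Bagnato and R. G. Pereira, Phys. Rev. Lett. **111**, 115304 (2013); arXiv:1307.0144.

[2] M. A. Caracanhas and R. G. Pereira, arXiv:1409.6279.

[3] R. H. Chaviguri, T. Comparin, V. S. Bagnato and M. A. Caracanhas, arXiv:1704.01627.

[4] R. L. Frank, E. H. Lieb, R. Seiringer and L. E. Thomas, arXiv:1004.1196 and arXiv:1004.4892.

[5] M. Schecter and A. Kamenev, Phys. Rev. Lett. **112**, 155301 (2014).

[6] K. Fujii, M. Hongo and T. Enss, arXiv:2206.01048.

[7] V. Betz, T. Schmidt and M. Sellke, arXiv:2511.09472.

[8] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[9] J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978).

[10] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

[11] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[12] R. P. Feynman, Phys. Rev. **97**, 660 (1955); H. Spohn, Ann. Phys. **175**, 278 (1987).

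[13] M. A. Efremov and W. P. Schleich, arXiv:1407.3352.

[14] Y. Nishida, arXiv:1702.07532.
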